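\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[Finite commutative group schemes]{Essential dimension of finite commutative group schemes}
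\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14L15, 14L30, 14D23, 20G10}
\keywords{essential dimension, finite group scheme, truncated Barsotti--Tate group, non-smooth automorphism group}

\begin{abstract}
How many independent parameters are needed to define a commutative group scheme of order $p^n$ over a field? In characteristic different from $p$ this is a question about Galois representations. In characteristic $p$ these group schemes have moduli, and their automorphism groups can be non-reduced and of positive dimension. We show that the essential $p$-dimension is nevertheless $p^{n-2}$ over every base field, for all $n \geqslant 2$, with at most $17$ exceptional pairs $(p,n)$ in characteristic $p$. Exceptions do occur. We deduce the corresponding formula for truncated Barsotti--Tate groups of level one. We also show that commutative group schemes of order $p^n$ killed by Frobenius need exactly $\lfloor n^2/4 \rfloor$ parameters when $n \geqslant 4$.
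\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a base field $k$. For a field $K \supset k$, let $\cC_n(K)$ be the set of isomorphism classes of commutative group schemes of order $p^n$ over $K$. Such a group scheme $G$ \emph{descends} to an intermediate field $k \subset K_0 \subset K$ if it is obtained by base change from a group scheme over $K_0$. Set
\begin{align*}
\ed[G] &= \min \{ \trdeg(K_0/k) \mid G \text{ descends to } K_0 \}, \\
\ed_p[G] &= \min \{ \ed[G_{K'}] \mid K'/K \text{ is finite of degree prime to } p \}.
\end{align*}
The suprema of these numbers, as $K$ and $G$ vary, are the essential dimension $\ed(\cC_n)$ and the essential $p$-dimension $\ed_p(\cC_n)$. Square brackets indicate that we are counting the parameters of $G$ itself. We keep the usual notation $\ed(\Gamma)$ and $\ed_p(\Gamma)$ for the number of parameters of torsors under a $k$-group scheme $\Gamma$.

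The simplest objects of $\cC_n(K)$ are the \'etale groups killed by $p$. They are classified by $\GL_n(\bbF_p)$-torsors, and for them the answer is known.

\begin{theorem} \label{thm.etale}
Let $k$ be algebraically closed and $n \geqslant 2$. Then $\ed_p(\GL_n(\bbF_p))$ equals $p^{n-2}$ if $\Char(k) \neq p$, and equals $1$ if $\Char(k) = p$.
\end{theorem}

The first value comes from the theorem of Karpenko and Merkurjev~\cite{KM}; see~\cite{BMS, Knight}. The second is due to Reichstein and Vistoli~\cite{RV}.

In characteristic $p$, however, most finite group schemes are not \'etale. Essential dimension in bad characteristic has been studied for torsors under infinitesimal groups~\cite{TV} and groups of multiplicative type~\cite{LMMR}, for inseparable field extensions~\cite{RS}, for spin groups~\cite{Totaro}, and for central simple algebras~\cite{Baek}. As far as we know, it has not been determined for $\cC_n$. Our main result says that the drop in Theorem~\ref{thm.etale} disappears once all commutative group schemes are allowed. It involves the numerical condition
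\begin{equation} \label{e.range}
p^{n-2} \geqslant 4(n-1)^2 .
\end{equation}

\begin{theorem} \label{thm.main}
Let $k$ be any field and $n \geqslant 2$. If $\Char(k) = p$ and $n \geqslant 3$, assume~\eqref{e.range}. Then
\[ \ed_p(\cC_n) = p^{n-2} . \]
\end{theorem}

We make a few comments on the scope of this statement.

\smallskip
(1) The new case is $\Char(k) = p$. The other characteristics are included because the same construction covers them.

\smallskip
(2) For $n \geqslant 3$, condition~\eqref{e.range} excludes exactly $17$ pairs: $p = 2$ with $n \leqslant 10$; $p = 3$ with $n \leqslant 6$; $p = 5$ with $n \leqslant 4$; and $p \in \{7, 11, 13\}$ with $n = 3$. For these pairs we prove the lower bound $p^{n-2}$, but we do not determine the exact value in characteristic $p$. Some restriction is necessary, since the formula is false in characteristic $2$ for group schemes of order $8$ and $16$; see Remark~\ref{rem.exceptions}.

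\smallskip
(3) Under~\eqref{e.range} the proof also gives $p^{n-2} \leqslant \ed(\cC_n) \leqslant p^n$; see Remark~\ref{rem.absolute}. We do not know the exact value of $\ed(\cC_n)$.

\smallskip
The same method counts the parameters needed for the forms of a single group scheme. Write $G^{\vee}$ for the Cartier dual of $G$, and $\Aut(G)$ for its automorphism group scheme.

\begin{theorem} \label{thm.forms}
Let $k$ be algebraically closed of characteristic $p$. Let $G$ be a commutative $k$-group scheme of order $p^n$, killed by $p$, such that neither $G$ nor $G^{\vee}$ is connected. If~\eqref{e.range} holds, then
\[ \ed_p(\Aut(G)) = p^{n-2} - \dim \Aut(G) . \]
\end{theorem}

\begin{corollary} \label{cor.bt}
Let $\Char(k) = p$ and $0 < d < n$, and assume~\eqref{e.range}. Then the functor of truncated Barsotti--Tate groups of level one, height $n$ and dimension $d$ has essential $p$-dimension $p^{n-2}$.
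\end{corollary}

By comparison, there are only finitely many such groups over an algebraically closed field, and their versal deformation spaces have dimension $d(n-d)$~\cite{Illusie}.

The number $p^{n-2}$ arises as the dimension of a space of functions on $G$. In the main case we may assume that $G$ has a quotient $\bbZ/p$ and a subgroup $\mu_p$. The functions on the fibre over $1 \in \bbZ/p$ which have weight one under $\mu_p$ form a vector space $W$ of dimension $p^{n-2}$. We show that a general $w \in W$ is fixed by no non-trivial automorphism, not even an infinitesimal one. The pair $(G, w)$ then descends to its field of moduli. The moduli of $G$ make no further contribution, because the stack of commutative group schemes of order $p^n$ has dimension at most $0$. For the lower bound we use a Heisenberg subgroup of $\Aut(G)$. The general strategy of matching a generically free representation with a central gerbe is that of~\cite{BRV}, and Heisenberg group schemes were used in this way in characteristic $2$ by Totaro~\cite{Totaro}.

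Section~\ref{sect.prel} collects the general facts we need. Section~\ref{sect.moduli} bounds the dimension of the moduli stack, and Section~\ref{sect.unipotent} deals with unipotent and infinitesimal groups. Generic stabilizers are studied in Section~\ref{sect.free}. The upper bounds are proved in Section~\ref{sect.upper} and the lower bounds in Section~\ref{sect.lower}. Section~\ref{sect.frobenius} treats group schemes killed by Frobenius, where the absolute essential dimension can be found as well.

\section{Automorphism group schemes and essential dimension}
\label{sect.prel}

We refer to~\cite{BF, Merkurjev} for the basic properties of essential dimension. In particular, enlarging $k$ cannot increase the essential dimension or the essential $p$-dimension of a functor.

If $G$ is a finite $k$-group scheme, its $K$-forms correspond to $\Aut(G)$-torsors over $K$ in the fppf topology. A group scheme to which a form of $G$ descends is again a form of $G$. Thus $\ed_p(\Aut(G))$ is the supremum of $\ed_p[G']$ over all forms $G'$ of $G$.

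We will use the following known lower bounds. None of them assumes smoothness.

\begin{proposition} \label{prop.known}
Let $\Gamma$ be an affine group scheme of finite type over $k$.

\smallskip
(a) If $\Theta \subset \Gamma$ is a closed subgroup scheme, then
\[ \ed_p(\Gamma) + \dim \Gamma \geqslant \ed_p(\Theta) + \dim \Theta . \]

(b) Suppose $\mu_p \subset \Gamma$ is central. Let $\nu$ be the greatest common divisor of the dimensions of the representations of $\Gamma$ on which $\mu_p$ acts by its tautological character. Then $\ed_p(\Gamma) \geqslant \nu - \dim \Gamma$.

\smallskip
(c) If $\Char(k) = p$, then $\ed_p(\Gamma) \geqslant \dim \Lie(\Gamma) - \dim \Gamma$.
\end{proposition}

\begin{proof}
For (a), see~\cite[Section 3]{Merkurjev}. Part (b) is the Karpenko--Merkurjev bound~\cite{KM}, in the generality of~\cite[Section 6]{Merkurjev}. Part (c) is the inequality of Tossici and Vistoli~\cite{TV}, in the form stated in~\cite[Section 7]{RS}.
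\end{proof}

Upper bounds will come from the next lemma.

\begin{lemma} \label{lem.descent}
Let $\GL_N$ act on a quasi-affine $k$-scheme $Y$ of finite type. Suppose that $y \in Y(K)$ has trivial scheme-theoretic stabilizer. Then some $\GL_N(K)$-translate of $y$ is defined over a subfield $K_0 \subset K$ with
\[ \trdeg(K_0/k) \leqslant \dim Y - N^2 . \]
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the image of the orbit map $\GL_{N,K} \to Y$, with its reduced structure. It is integral and $\GL_N$-stable. Its generic point is the image of a translate of $y$, so the action on $Z$ is generically free. By~\cite[Theorem 4.7]{BF}, a dense invariant open subscheme $U \subset Z$ is the total space of a $\GL_N$-torsor $U \to B$. Since $U$ is invariant and meets the orbit of $y$, we have $y \in U(K)$.

Let $K_0 \subset K$ be the residue field of the image of $y$ in $B$. Then $\trdeg(K_0/k) \leqslant \dim B \leqslant \dim Y - N^2$. The fibre of $U \to B$ at this point is a $\GL_N$-torsor over $K_0$. It has a $K_0$-point by Hilbert's Theorem 90, and this point is a $\GL_N(K)$-translate of $y$.
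\end{proof}

Let $G$ be a finite commutative group scheme over a field. We identify $\Hom(G, \Ga)$ with the space of primitive elements of the Hopf algebra $\cO(G)$, and $\Lie(G)$ with the space of invariant derivations of $\cO(G)$.

\begin{lemma} \label{lem.lie}
There is an isomorphism
\[ \Lie(\Aut(G)) \simeq \Hom(G, \Ga) \otimes \Lie(G) \]
under which $u \otimes \partial$ acts on $\cO(G)$ by $f \mapsto u \, \partial(f)$.
\end{lemma}

\begin{proof}
An automorphism of $G$ over the dual numbers which reduces to the identity has the form $\operatorname{id} + \psi$, where $\psi$ is an arbitrary endomorphism reducing to zero. By the adjunction for Weil restriction, giving $\psi$ amounts to giving a homomorphism from $G$ to the vector group $\Lie(G)$. The formula for the action is the first order expansion of $f(x + \psi(x))$.
\end{proof}

In characteristic $p$ the Frobenius kernel of $G$ has order $p^{\dim \Lie(G)}$, and $\Hom(G, \Ga) = \Lie(G^{\vee})$. Hence, if the identity components of $G$ and $G^{\vee}$ have orders $p^a$ and $p^b$, then
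\begin{equation} \label{e.lie-bound}
\dim \Aut(G) \leqslant \dim \Lie(\Aut(G)) \leqslant ab .
\end{equation}

\section{The scheme of Hopf algebra structures}
\label{sect.moduli}

Put $N = p^n$. Let $S$ be the affine scheme of finite type over $\bbZ$ which parametrizes commutative and cocommutative Hopf algebra structures on the free module of rank $N$. The group $\GL_N$ acts on $S$ by change of basis. We have $\cC_n(K) = S(K)/\GL_N(K)$, and the stabilizer of a point is the automorphism group scheme of the corresponding group.

\begin{proposition} \label{prop.dimension}
For every field $k$ we have $\dim S_k \leqslant N^2$.
\end{proposition}

For the locus of truncated Barsotti--Tate groups this follows from Grothendieck's deformation theory~\cite{Illusie}. We prove the general case by counting Dieudonn\'e modules.

\begin{proof}
If $\Char(k) \neq p$, all the groups in question are \'etale. There are then finitely many geometric orbits, and the claim is clear. Otherwise we may take $k = \bbF_p$. By the Lang--Weil estimates it is enough to show that
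\begin{equation} \label{e.mass}
\frac{|S(\bbF_q)|}{|\GL_N(\bbF_q)|} = \sum_{G \in \cC_n(\bbF_q)} \frac{1}{|\Aut(G)(\bbF_q)|}
\end{equation}
stays bounded as $q$ runs over the powers of $p$.

Let $R$ be the ring of Witt vectors of $\bbF_q$, with Frobenius automorphism $\sigma$. Dieudonn\'e theory~\cite[Chapter III]{Demazure} classifies our groups by $R$-modules $L$ of length $n$, equipped with a $\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map $V$ such that $FV = VF = p$. For a partition $\lambda$, let
\[ L_\lambda = \bigoplus_i R/p^{\lambda_i}, \qquad a_\lambda = |\Aut_R(L_\lambda)|, \qquad b(\lambda) = \sum_i (i-1)\lambda_i . \]
If $d_\lambda$ is the number of pairs $(F, V)$ on $L_\lambda$, then~\eqref{e.mass} equals $\sum_{|\lambda| = n} d_\lambda / a_\lambda$.

We use two facts from~\cite[Chapter II, (1.6) and (4.3)]{Macdonald}. First, $a_\lambda$ is a monic polynomial in $q$ of degree $|\lambda| + 2b(\lambda)$. Second, the number of submodules of $L_\lambda$ of type $\mu$ and cotype $\nu$ is a polynomial in $q$ of degree at most $b(\lambda) - b(\mu) - b(\nu)$.

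Given a pair $(F, V)$ on $L = L_\lambda$, let $A$ be the kernel of $F$ and $B$ its image. Both $A$ and $L/B$ are killed by $p$, and they have the same length $r$. Thus both have type $(1^r)$, and $2b(1^r) = r(r-1)$. The map $F$ induces a $\sigma$-linear bijection $L/A \to B$. So these two modules have the same type $\nu$, with $|\nu| = n - r$.

Fix $r$ and $\nu$. The number of choices for $(A, B)$ is
\[ O\bigl(q^{2b(\lambda) - 2b(\nu) - r(r-1)}\bigr) . \]
Given $(A, B)$, there are at most $a_\nu$ choices for $F$. Given $F$, any two choices of $V$ differ by a $\sigma^{-1}$-linear map $L/B \to A$, so there are at most $q^{r^2}$ of them. The exponents add up to
\[ \bigl(2b(\lambda) - 2b(\nu) - r(r-1)\bigr) + \bigl(n - r + 2b(\nu)\bigr) + r^2 = n + 2b(\lambda) . \]
Hence $d_\lambda = O(a_\lambda)$, and~\eqref{e.mass} is bounded.
\end{proof}

\section{Unipotent and infinitesimal groups}
\label{sect.unipotent}

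Let $G \in \cC_n(K)$. The absolute Galois group of $K$ acts on $G(\overline{K}) \times G^{\vee}(\overline{K})$ through a finite quotient. The fixed field of a Sylow $p$-subgroup of this quotient has degree prime to $p$ over $K$. When bounding $\ed_p[G]$ from above we may therefore assume that
\begin{equation} \label{e.sylow}
\text{the Galois action on $G(\overline{K}) \times G^{\vee}(\overline{K})$ factors through a $p$-group.}
\end{equation}

\begin{proposition} \label{prop.unipotent}
Let $\Char(k) = p$, $n \geqslant 1$ and $G \in \cC_n(K)$. If $G$ or $G^{\vee}$ is connected, then $\ed_p[G] \leqslant (n-1)^2$.
\end{proposition}

All extension groups below are taken in the category of commutative affine group schemes over the field in question.

\begin{lemma} \label{lem.ext}
Let $Q$ be a commutative group scheme of order $p^j$ over a field of characteristic $p$. The vector spaces $\Hom(Q, \Ga)$ and $\Ext(Q, \Ga)$ have dimension at most $j$, and their formation commutes with field extensions.
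\end{lemma}

\begin{proof}
A $\Ga$-torsor over an affine scheme is trivial. So $\Ext(Q, \Ga)$ is the space of symmetric $2$-cocycles in $\cO(Q) \otimes \cO(Q)$ modulo coboundaries. This space, like the space of primitive elements, commutes with field extensions.

Over an algebraically closed field, $Q$ has a composition series with $j$ factors, each isomorphic to $\bbZ/p$, $\alpha_p$ or $\mu_p$. Both spaces have dimension $1$ for $\bbZ/p$ and for $\alpha_p$, and both vanish for $\mu_p$; see~\cite[II, \S 3 and III, \S 6]{DG}. The bound follows from the long exact sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.unipotent}]
A group and its dual descend to the same subfields. We may thus assume that $G^{\vee}$ is connected, that is, that $G$ is unipotent. We show by induction on $n$ that $\ed[G] \leqslant (n-1)^2$ for every unipotent $G$ satisfying~\eqref{e.sylow}.

Such a $G$ contains a subgroup $C$ isomorphic to $\alpha_p$ or to $\bbZ/p$. Indeed, if $G$ is not \'etale, then $\Lie(G) \neq 0$ and its $p$-th power map is nilpotent. A non-zero element killed by this map gives a copy of $\alpha_p$. If $G$ is \'etale, then by~\eqref{e.sylow} it has a rational point of order $p$. This settles the case $n = 1$.

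Now let $n = j + 1 \geqslant 2$. By induction, $G/C$ descends to a group $Q$ over a field $K_0$ with $\trdeg(K_0/k) \leqslant (j-1)^2$. Write $C$ as the kernel of $\varphi \colon \Ga \to \Ga$, where $\varphi(x) = x^p$ or $\varphi(x) = x^p - x$. For every field $L \supset K_0$ there is an exact sequence
\[ \Hom(Q_L, \Ga) \longrightarrow \Ext(Q_L, C) \longrightarrow \Ext(Q_L, \Ga) \xrightarrow{\ \varphi_* \ } \Ext(Q_L, \Ga) . \]
Let $e \in \Ext(Q_K, C)$ be the class of $G$, and let $e'$ be its image in $\Ext(Q, \Ga) \otimes_{K_0} K$. Let $K_1$ be the field generated over $K_0$ by the coordinates of $e'$ in a fixed $K_0$-basis.

We can arrange that $\trdeg(K_1/K_0) \leqslant j - 1$. If $C = \alpha_p$, then rescaling the identification of $C$ with $\alpha_p$ multiplies $e'$ by an arbitrary element of $K^{\times}$. So we may assume that either $e' = 0$ or one of its coordinates is $1$. If $C = \bbZ/p$, then the condition $\varphi_*(e') = 0$ says that the coordinate vector $x$ of $e'$ satisfies $x = A x^{(p)}$ for a matrix $A$ over $K_0$. This system of equations is \'etale, so $K_1/K_0$ is algebraic.

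By Lemma~\ref{lem.ext}, the equality $\varphi_*(e') = 0$ already holds over $K_1$. Hence $e'$ lifts to a class $e_1 \in \Ext(Q_{K_1}, C)$. The difference $e - (e_1)_K$ comes from an element of $\Hom(Q, \Ga) \otimes_{K_0} K$, which has at most $j$ coordinates. After adjoining them to $K_1$ we obtain a field to which $G$ descends. Its transcendence degree over $k$ is at most $(j-1)^2 + (j-1) + j = j^2$.
\end{proof}

\section{Generic stabilizers}
\label{sect.free}

In this section $k$ is algebraically closed of characteristic $p$, and $G \in \cC_n(k)$. There is a canonical decomposition
\[ G = E \times H \times M , \]
where $E$ is constant, $H$ is connected and unipotent, and $M$ is diagonalizable. Let $D$ be the character group of $M$. For $g \in E$ let $1_g \in \cO(E)$ be the characteristic function of $g$. Then
\[ \cO(G) = \bigoplus_{g \in E, \; \chi \in D} \cO_{g, \chi}, \qquad \text{where } \cO_{g, \chi} = 1_g \otimes \cO(H) \otimes \chi \simeq \cO(H) . \]
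Elements of $\Aut(G)(k)$ preserve the three factors of $G$. Infinitesimal automorphisms need not do so.

Call a subset $E_1 \subset E$ a \emph{generating coset} if it is a coset of a subgroup and generates $E$. A non-zero homomorphism from $E$ to an abelian group is non-zero on at least half of $E_1$. Indeed, its zero set in $E_1$ is a proper subset, and is either empty or a coset of a smaller subgroup. The same terminology and remark apply to $D$.

\begin{proposition} \label{prop.rank}
Let $E_1 \subset E$ and $D_1 \subset D$ be generating cosets, and put
\[ W = \bigoplus_{g \in E_1, \; \chi \in D_1} \cO_{g, \chi} . \]
Let $\Gamma \subset \Aut(G)$ be a closed subgroup scheme which preserves $W$.

\smallskip
(a) If $1 \neq \gamma \in \Gamma(k)$, then $\gamma - 1$ has rank at least $\frac{1}{4} \dim W$ on $W$.

\smallskip
(b) If $0 \neq X \in \Lie(\Gamma)$, then $X$ has rank at least $\frac{1}{4} \dim W$ on $W$.
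\end{proposition}

We first record two properties of $H$. For $x \in \cO(H)$, write $m_x$ for the operator of multiplication by $x$ on $\cO(H)$.

\begin{lemma} \label{lem.primitive}
(a) If $u \in \cO(H)$ is primitive and non-zero, then $\rank(m_u) \geqslant |H|/2$.

\smallskip
(b) Let $T$ be either $\gamma - 1$, where $1 \neq \gamma \in \Aut(H)(k)$, or a non-zero element of $\Lie(\Aut(H))$. Then there is an $x \in \cO(H)$ such that $T(x)$ is primitive and non-zero.
\end{lemma}

\begin{proof}
(a) The cokernel of $m_u$ is the coordinate ring of the kernel of $u \colon H \to \Ga$. This kernel is a proper subgroup scheme of $H$, so its order is at most $|H|/2$.

(b) Since $H$ is unipotent, $\cO(H)$ has an exhaustive filtration $k = R_0 \subset R_1 \subset \cdots$ such that
\[ \Delta(x) - x \otimes 1 - 1 \otimes x \in R_{i-1} \otimes R_{i-1} \quad \text{for all $i \geqslant 1$ and $x \in R_i$;} \]
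see~\cite[Section 8.3]{Waterhouse}. Take the least $i$ with $T(R_i) \neq 0$, and choose $x \in R_i$ with $T(x) \neq 0$. Apply $\gamma \otimes \gamma - 1$ in the first case, and $T \otimes 1 + 1 \otimes T$ in the second. Both operators kill $R_{i-1} \otimes R_{i-1}$, and we obtain $\Delta(T(x)) = T(x) \otimes 1 + 1 \otimes T(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.rank}]
(a) The element $\gamma$ permutes the summands $\cO_{g,\chi}$ of $W$. Suppose it acts non-trivially on $E$ or on $D$. Then it moves at least half of the summands. On the direct sum of the summands in a cycle of length at least $2$, the fixed vectors form a subspace of at most half the dimension. This proves (a) in this case.

Otherwise $\gamma$ acts on every summand by the same non-trivial automorphism of $\cO(H)$. Put $T = \gamma - 1$ and choose $x$ as in Lemma~\ref{lem.primitive}(b). On $\cO(H)$ we have
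\[ T \circ m_x - m_{\gamma(x)} \circ T = m_{T(x)} . \]
Hence $2 \rank(T) \geqslant \rank(m_{T(x)}) \geqslant |H|/2$ on every summand.

(b) We have
\[ \Hom(G, \Ga) = \Hom(E, k) \oplus \Hom(H, \Ga), \qquad \Lie(G) = \Lie(H) \oplus \Hom(D, k) . \]
By Lemma~\ref{lem.lie}, $X$ therefore has four components. It preserves each $\cO_{g,\chi} \simeq \cO(H)$, and acts on it by
\[ X_{g, \chi} = c(g, \chi) + m_{u_\chi} + \partial_g + Y . \]
Here $c \colon E \times D \to k$ is bi-additive, $u_\chi \in \Hom(H, \Ga)$ is additive in $\chi$, $\partial_g \in \Lie(H)$ is additive in $g$, and $Y \in \Lie(\Aut(H))$. At least one of the components $c$, $u$, $\partial$, $Y$ is non-zero. For every $x \in \cO(H)$,
\begin{equation} \label{e.commutator}
[X_{g,\chi}, m_x] = m_{\partial_g(x) + Y(x)} .
\end{equation}

Suppose $\partial_g \neq 0$. Choose $x$ such that $\partial_g(x)$ does not vanish at the origin of $H$. The function $Y(x)$ vanishes there, and $\cO(H)$ is local. So the right hand side of~\eqref{e.commutator} is invertible, and
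\begin{equation} \label{e.half}
\rank(X_{g,\chi}) \geqslant |H|/2 .
\end{equation}
We now distinguish four cases.

If the component $\partial$ is non-zero, then~\eqref{e.half} holds for at least half of the summands of $W$.

If $\partial = 0$ and $Y \neq 0$, choose $x$ with $Y(x)$ primitive and non-zero. Then~\eqref{e.commutator} and Lemma~\ref{lem.primitive}(a) give $\rank(X_{g,\chi}) \geqslant |H|/4$ for every summand.

If $\partial = 0$, $Y = 0$ and $u \neq 0$, then $u_\chi \neq 0$ for at least half of the summands. On each of these, $X_{g,\chi}$ is multiplication by a unit or by a non-zero primitive element. So~\eqref{e.half} holds for them.

Finally, suppose that only $c$ is non-zero. Then $c(g, \cdot) \neq 0$ for at least half of the elements $g \in E_1$. For each such $g$ we have $c(g, \chi) \neq 0$ for at least half of the $\chi \in D_1$. Thus $X$ is invertible on at least a quarter of the summands.

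In all four cases the rank of $X$ on $W$ is at least $\frac14 \dim W$.
\end{proof}

We pass from ranks to stabilizers by the usual dimension count. As in~\cite{GG}, it has to be carried out for both the group and its Lie algebra.

\begin{corollary} \label{cor.free}
In the setting of Proposition~\ref{prop.rank}, suppose that
\[ \dim \Gamma < \tfrac14 \dim W \quad \text{and} \quad \dim \Lie(\Gamma) \leqslant \tfrac14 \dim W . \]
Then every $k$-point of some dense open subset of $W$ has trivial scheme-theoretic stabilizer in $\Gamma$.
\end{corollary}

\begin{proof}
The variety of pairs $(\gamma, w)$ with $\gamma \neq 1$ and $\gamma w = w$ has dimension at most $\dim \Gamma + \frac34 \dim W$. The variety of pairs $([X], w) \in \mathbb{P}(\Lie(\Gamma)) \times W$ with $Xw = 0$ has dimension at most $\dim \Lie(\Gamma) - 1 + \frac34 \dim W$. Neither of them dominates $W$. Away from the closures of their images, the stabilizer has only one $k$-point and its Lie algebra is zero. Such a group scheme is trivial.
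\end{proof}

\section{Proof of the upper bounds}
\label{sect.upper}

We return to an arbitrary base field $k$, and assume $n \geqslant 2$.

\begin{definition}
A \emph{marking} of $G \in \cC_n(K)$ is a pair of non-zero homomorphisms $\iota \colon \mu_p \to G$ and $\varepsilon \colon G \to \bbZ/p$ with $\varepsilon \iota = 0$. Given a marking, let $W(G, \iota, \varepsilon)$ be the space of all $w \in \cO(G)$ which vanish on $\varepsilon^{-1}(j)$ for every $j \neq 1$ and satisfy
\[ w(x + \iota(z)) = z \, w(x) \quad \text{on $G \times \mu_p$.} \]
\end{definition}

The scheme $\varepsilon^{-1}(1)$ is a $\mu_p$-torsor over a finite scheme of degree $p^{n-2}$. The functions of weight one form an invertible module on this finite scheme. Hence
\begin{equation} \label{e.dimW}
\dim_K W(G, \iota, \varepsilon) = p^{n-2} .
\end{equation}

\begin{lemma} \label{lem.marking}
Suppose that $G \in \cC_n(K)$ satisfies~\eqref{e.sylow}, and that neither $G$ nor $G^{\vee}$ is connected. Then $G$ has a marking.
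\end{lemma}

\begin{proof}
A $p$-group acting on a non-zero finite abelian $p$-group has non-zero coinvariants. Applying this to the \'etale quotient of $G$, we obtain $\varepsilon$.

If $\Char(k) = p$, the same argument for $G^{\vee}$ gives $\iota$, and $\varepsilon \iota = 0$ because $\mu_p$ is connected. If $\Char(k) \neq p$, we apply the argument to $(\ker \varepsilon)^{\vee}$, which is a non-zero \'etale quotient of $G^{\vee}$.
\end{proof}

\begin{lemma} \label{lem.rigid}
Let $(G, \iota, \varepsilon)$ be a marked group over an infinite field $K$. If $\Char(k) = p$, assume~\eqref{e.range}. Then there is a $w \in W(G, \iota, \varepsilon)$ such that $(G, \iota, \varepsilon, w)$ has trivial automorphism group scheme.
\end{lemma}

\begin{proof}
Put $W = W(G, \iota, \varepsilon)$, and let $\Gamma \subset \Aut(G)$ be the stabilizer of the marking. It preserves $W$. The $K$-points are Zariski dense in $W \otimes_K \overline{K}$. It therefore suffices to show that a general vector has trivial stabilizer in $\Gamma$ when $K$ is algebraically closed.

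Suppose $\Char(k) \neq p$. Then $\Gamma$ is finite and constant, so we only need to check that it acts faithfully on $W$. Given $x \in \varepsilon^{-1}(1)$, consider the function supported on $x + \iota(\mu_p)$ which takes the value $z$ at $x + \iota(z)$. It lies in $W$, and takes the value $1$ only at $x$. An element acting trivially on $W$ therefore fixes $\varepsilon^{-1}(1)$ pointwise. Since this set generates $G$, the element is trivial.

Suppose $\Char(k) = p$, and use the notation of Section~\ref{sect.free}. The marking gives surjections $E \to \bbZ/p$ and $D \to \bbZ/p$. The preimages $E_1$ and $D_1$ of $1$ are generating cosets, and $W$ is the space associated to them in Proposition~\ref{prop.rank}. Since $E$ and $M$ are non-trivial,~\eqref{e.lie-bound} gives
\[ \dim \Lie(\Gamma) \leqslant (n-1)^2 \quad \text{and} \quad \dim \Gamma \leqslant \dim \Aut(H) \leqslant (n-2)^2 . \]
By~\eqref{e.range} and~\eqref{e.dimW} we have $(n-1)^2 \leqslant \frac14 \dim W$. Thus Corollary~\ref{cor.free} applies.
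\end{proof}

\begin{proposition} \label{prop.upper}
If $\Char(k) = p$, assume~\eqref{e.range}. Let $S' \subset S_k$ be a locally closed $\GL_N$-stable subscheme, and let $G$ be the group scheme given by a $K$-point of $S'$. If neither $G$ nor $G^{\vee}$ is connected, then
\[ \ed_p[G] \leqslant p^{n-2} + \dim S' - N^2 . \]
\end{proposition}

\begin{proof}
Suppose first that $K$ is finite. Then $\ed_p[G] = 0$. As $S'$ contains the orbit of $G$, the right hand side is at least $p^{n-2} - \dim \Aut(G)$. This number is non-negative: in characteristic $p$ use~\eqref{e.range} and~\eqref{e.lie-bound}, and otherwise $\Aut(G)$ is finite.

We may thus assume that $K$ is infinite and that~\eqref{e.sylow} holds. Let $Y$ be the $k$-scheme parametrizing quadruples $(s, \iota, \varepsilon, w)$. Here $s$ is a point of $S'$ with associated group $G_s$, the pair $(\iota, \varepsilon)$ is a marking of $G_s$, and $w \in W(G_s, \iota, \varepsilon)$. Writing $\iota$ and $\varepsilon$ as linear maps of Hopf algebras exhibits $Y$ as a locally closed subscheme of the product of $S'$ with an affine space. The group $\GL_N$ acts on $Y$ by transport of structure.

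Over an algebraically closed field a group scheme has only finitely many markings. By~\eqref{e.dimW}, it follows that
\[ \dim Y \leqslant \dim S' + p^{n-2} . \]
By Lemmas~\ref{lem.marking} and~\ref{lem.rigid}, our $K$-point of $S'$ lifts to a point of $Y(K)$ with trivial stabilizer. Lemma~\ref{l.descent-placeholder}
\end{proof}

\end{document}
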